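\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the mock modularity of the $M_d$-rank of overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overpartitions, ranks, harmonic Maass forms, mock modular forms, Poisson summation}
\subjclass[2020]{Primary 11F37, 11P82}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Jennings-Shaffer and Swisher completed the generating function of the $M_d$-rank of overpartitions to a harmonic Maass form of weight $\frac12$, and found Lambert series whose subtraction leaves a modular form on an explicit group. We give a short proof of these results for all $d$ at once, and enlarge the group. The proof writes the completion as a single Gaussian lattice sum. It uses neither the transformation theory of Appell--Lerch series nor any formula for a multiplier.
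\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's mock theta functions become modular after a suitable non-holomorphic series is added to them. Since Zwegers \cite{Zwegers} discovered this, the same behavior has been found in many generating functions from the theory of partitions. The basic example is Dyson's rank, the largest part of a partition minus its number of parts, which was treated by Bringmann and Ono \cite{BO} and then by Garvan \cite{Garvan}.

In an overpartition, one copy of each part size may carry an overline. Thus $2$ has the four overpartitions $2$, $\overline{2}$, $1+1$, and $\overline{1}+1$. Write $e(v)=e^{2\pi iv}$, $\zeta_c^a=e(a/c)$, and $q^v=e(v\tau)$, where $\tau=x+iy$ lies in the upper half-plane $\HH$. Overpartitions are then counted by $1/\theta$, where
\[
\theta(\tau)=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{\eta(\tau)^2}{\eta(2\tau)}
\]
and $\eta$ is Dedekind's function. For a positive integer $d$, the $M_d$-rank has the generating function
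\begin{equation}\label{EqO}
\OO_d(z;q)=\frac{1}{\theta(\tau)}\left(1+2\sum_{n=1}^\infty
\frac{(1-z)(1-z^{-1})(-1)^nq^{n^2+dn}}{(1-zq^{dn})(1-z^{-1}q^{dn})}\right).
\end{equation}
The cases $d=1$ and $d=2$ give the Dyson rank and the $M_2$-rank of overpartitions, whose modularity was studied in \cite{BL,JS,Mao}. For general $d$, Morrill \cite{Morrill} interpreted the coefficients, and Jennings-Shaffer and Swisher \cite{JSS} proved mock modularity. Our purpose is to simplify their proof.

We first recall the functions in their theorems. With $E(v)=2\int_0^ve^{-\pi u^2}du$, Zwegers' series is
\[
R(u;\tau)=\sum_{n\in\frac12+\Z}
\left(\sgn(n)-E\left(\left(n+\tfrac{\operatorname{Im}u}{y}\right)\sqrt{2y}\right)\right)
(-1)^{n-\frac12}q^{-\frac{n^2}{2}}e(-nu).
\]
Given $(s,t)\in\mathbb{R}^2\setminus\Z^2$, set
\[
z=e(t)q^{ds},\qquad h=\frac{d}{\gcd(2,d)},\qquad \omega=(-1)^he\left(\tfrac{2ht}{d}\right),\qquad
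w=\begin{cases}
2t&\text{if $d$ is odd},\\
t-1&\text{if }d\equiv2\pmod4,\\
t-\frac12&\text{if }d\equiv0\pmod4,
\end{cases}
\]
so that $\omega=-e(w)$ in every case. Let $\widetilde F_d=F_d+\RR_d$, where
\begin{align*}
F_d(s,t;\tau)&=q^{-s^2}\left(\frac{1+z}{1-z}\OO_d(z;q)-1\right),\\
\RR_d(s,t;\tau)&=e\left(\tfrac w2\right)q^{-(s-\frac h2)^2}R\left(w+(2hs-h^2)\tau;2h^2\tau\right).
\end{align*}
The completion defined in \cite[(1.2)]{JSS} is exactly
\[
\tO_d(a,b,c;\tau)=\widetilde F_d\left(\tfrac{b}{cd},\tfrac ac;\tau\right),
\]
for which $z=\zeta_c^aq^{b/c}$. For $0<r<c$, the dissection terms of \cite[Section 5]{JSS} are
\begin{align*}
S(r,c;\tau)&=\frac{2(-1)^{c+1}q^{\frac{2cr-r^2}{2c^2}}}{\theta(\tau/2)}
\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+2)}2}}{1-(-1)^{c+1}q^{n+\frac rc}},\\
\widetilde S(r,c;\tau)&=S(r,c;\tau)+e\left(\tfrac\sigma2\right)q^{-\frac{(c-2r)^2}{8c^2}}
R\left(\sigma+\left(\tfrac rc-\tfrac12\right)\tau;\tau\right),
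\end{align*}
where $\sigma=0$ for odd $c$ and $\sigma=\frac12$ for even $c$. Put $S_d(r,c;\tau)=S(hr,hc;\tau)$, and define $\widetilde S_d$ in the same way. Thus $S_d(r,c;\tau)$ is $S(r,c;\tau)$ if $4\nmid d$ and $S(2r,2c;\tau)$ if $4\mid d$, as in \cite[Section 6]{JSS}. Here, as in \cite{JSS}, modular forms may have poles at the cusps.

\begin{theorem}\label{ThmMain}
Let $a,b,c,d$ be integers with $c,d>0$, and assume that $c\nmid a$ or $cd\nmid b$. Take $s=\frac{b}{cd}$ and $t=\frac ac$.
\begin{enumerate}
\item The function $\tO_d(a,b,c;\tau)$ is a harmonic Maass form of weight $\frac12$ on $\Gamma(2c^2d^2)$, with the multiplier of $1/\theta$. Its holomorphic part is the mock modular form
\begin{equation}\label{EqHolPart}
F_d(s,t;\tau)+\kappa\,\omega^{n_0}
-2\sum_{0<j\le n_0}\omega^jq^{-(hj-s)^2}
+2\sum_{n_0<j\le0}\omega^jq^{-(hj-s)^2},
\end{equation}
where $n_0=\lfloor s/h\rfloor$, and $\kappa$ is $1$ if $s=hn_0$ and $0$ otherwise. In particular, $\OO_d(\zeta_c^a;q)$ is mock modular when $c\nmid 2a$.

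\item Let $b=0$ and $N=ch$. Then
\begin{equation}\label{EqDissection}
\frac{1+\zeta_c^a}{1-\zeta_c^a}\OO_d(\zeta_c^a;q)-\sum_{r=1}^{c-1}\omega^{-r}S_d(r,c;2N^2\tau)
=\tO_d(a,0,c;\tau)-\sum_{r=1}^{c-1}\omega^{-r}\widetilde S_d(r,c;2N^2\tau).
\end{equation}
The product of this function with $\theta(\tau)$ is a modular form of weight $1$, with trivial multiplier, on
\[
\Gamma_{c,d}=\Gamma_0\left(2\gcd(2,N)N^2\right)\cap\Gamma_1(c).
\]
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{JSS}. Indeed, for odd $d$ we have $\omega=-\zeta_c^{2a}$ and $N=cd$, and for even $d$ we have $\omega=(-1)^{d/2}\zeta_c^a$ and $N=cd/2$. The finite sums over $1\le m\le|n_0|$ given there become those in \eqref{EqHolPart} under $2j=2n_0+1-\sgn(n_0)(2m-1)$.\footnote{Two misprints in the arXiv statements are corrected here, in agreement with Propositions 3.5--3.7 of \cite{JSS}. The factor $q^{b^2/(c^2d^2)}$ in Theorem 1.1 should be $q^{-b^2/(c^2d^2)}$, and the condition $cd^2\mid b$ in Theorem 1.2 should be $cd^2\mid 2b$.} The groups obtained there in part (2) are
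\begin{align*}
&\Gamma_0\left(2\gcd(2,c)c^2d^2\right)\cap\Gamma_1(\operatorname{lcm}(c,d))&&\text{for odd }d,\\
&\Gamma_0\left(c^2d^2\right)\cap\Gamma_1(\operatorname{lcm}(c,2d))&&\text{for }d\equiv2\pmod4,\\
&\Gamma_0\left(\operatorname{lcm}(2,c)^2d^2\right)\cap\Gamma_1(\operatorname{lcm}(2c,2d))&&\text{for }d\equiv0\pmod4,
\end{align*}
and each is a subgroup of $\Gamma_{c,d}$.

The proof in \cite{JSS} decomposes $\OO_d$ into Zwegers' $\mu$-functions and theta quotients, in three ways according to $\gcd(d,4)$, and computes the multiplier of every piece. Allen, Osburn, and Storzer \cite[Proposition 2.4]{AOS} later derived a shorter decomposition, one for each parity of $d$, from identities of Hickerson and Mortenson \cite{HM}. They note that their formulas, together with \cite{Zwegers}, give mock modularity at roots of unity. To reach the groups of part (2) along that route, one would again have to transform the individual pieces.

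We avoid decomposing $\OO_d$. One Poisson summation turns $\theta\widetilde F_d$ into a lattice sum, on which $\SL$ acts by changing the summation variables. The dissection terms are the case $d=2$ of the same formula. At the end one root of unity is left undetermined, and holomorphy forces it to be $1$. From the theory of modular forms we need only that $\eta$ is modular and has no zeros.

The idea of writing a completed Appell--Lerch series as a Gaussian lattice sum, so that its modularity is visible, is due to Eguchi and Sugawara \cite{ES}. Proposition \ref{PropLattice} is a version of their formula adapted to $\OO_d$, and we prove it from scratch. The same kernel occurs earlier in Polishchuk's series for the Weierstrass zeta function \cite{Polishchuk}. Two elementary steps are retained from \cite{JSS} and reproved here, namely the Lambert series \eqref{EqF} and the splitting of $R$ into residue classes.

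Section 2 collects the definitions and the properties of the kernel. Section 3 derives the lattice sum. Sections 4 and 5 apply it to $\tO_d$ and to the dissection terms, and Section 6 finishes the proof of Theorem \ref{ThmMain}.

\section{Preliminaries}

\subsection{Modular forms}
Throughout, $A=\begin{psmallmatrix}\alpha&\beta\\\gamma&\delta\end{psmallmatrix}\in\SL$ and $(f|_kA)(\tau)=(\gamma\tau+\delta)^{-k}f(A\tau)$. We say that $f$ has \emph{moderate growth} in weight $k$ if every $f|_kA$ is $O(e^{Cy})$ for some $C$ as $y\to\infty$, uniformly in $x$. A modular form of weight $k$ on $\Gamma$ with multiplier $\psi$, where $|\psi|=1$, is a holomorphic function of moderate growth with $f|_kA=\psi(A)f$ for $A\in\Gamma$.

For each positive integer $N$, the eta quotients $\theta(N^2\tau)^{\pm1}$ are modular forms of weight $\pm\frac12$ on $\Gamma_0(2N^2)$. Their multipliers are $24$th roots of unity, whose values we shall not need.

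\subsection{Harmonic Maass forms}
We use the definition of \cite{BF,JSS}. A harmonic Maass form of weight $\frac12$ on $\Gamma$ with multiplier $\psi$ is a smooth function $f$ on $\HH$ such that
\begin{enumerate}
\item $f|_{1/2}A=\psi(A)f$ for $A\in\Gamma$;
\item $f$ is annihilated by $\Delta_{1/2}=-4y^{3/2}\partial_\tau\sqrt y\,\partial_{\bar\tau}$;
\item for each $A\in\SL$, the function $f|_{1/2}A$ differs from a polynomial in some $q^{-1/M}$ by $O(e^{-\epsilon y})$ as $y\to\infty$, with $\epsilon>0$.
\end{enumerate}
The Fourier expansion of $f$ consists of powers of $q$ and of terms $\Gamma(\frac12,4\pi ny)q^{-n}$ with $n>0$. The former make up the holomorphic part of $f$, which is called a mock modular form. The following variant of a standard argument (compare \cite[Section 3]{BF}) handles all cusps together.

\begin{proposition}\label{PropCriterion}
Let $f$ be a smooth function of moderate growth in weight $\frac12$ that satisfies (1) on $\Gamma(M)$, with $\psi^{24}=1$. Suppose $\partial_{\bar\tau}f=\overline g/\sqrt{2y}$, where $g$ is holomorphic and $yg(\tau)$ is bounded on $\HH$. Then $f$ is a harmonic Maass form.
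\end{proposition}
\begin{proof}
Condition (2) holds because $\partial_\tau\overline g=0$. For (3), put $f_A=f|_{1/2}A$ and $g_A=g|_{3/2}A$. The chain rule gives $\partial_{\bar\tau}f_A=\overline{g_A}/\sqrt{2y}$. Since $\Gamma(M)$ is normal in $\SL$, the function $f_A$ has period $24M$, and hence so does $g_A$. Also $g_A=O(|\gamma\tau+\delta|^{1/2}/y)$, which tends to $0$ as $y\to\infty$ with $x$ bounded. Being holomorphic and periodic, $g_A$ is therefore $O(e^{-\epsilon y})$. It follows that
\[
f_A^-(\tau)=\int_{-\bar\tau}^{i\infty}\frac{\overline{g_A(-\bar v)}}{\sqrt{-i(v+\tau)}}\,dv
\]
has period $24M$, is $O(e^{-\epsilon y})$, and has the same $\bar\tau$-derivative as $f_A$. So $f_A-f_A^-$ is holomorphic, periodic, and $O(e^{Cy})$. It is thus a Laurent series in $q^{1/(24M)}$ with finitely many negative powers.
\end{proof}

\subsection{Gaussian lattice sums}
For real $(m,\ell)\ne(0,0)$, let
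\[
K(m,\ell;\tau)=\frac{i}{\pi}\cdot\frac{e^{-\pi|m\tau+\ell|^2/y}}{m\tau+\ell}.
\]
Write $(m',\ell')=(m,\ell)A=(\alpha m+\gamma\ell,\beta m+\delta\ell)$. Since $\operatorname{Im}A\tau=y/|\gamma\tau+\delta|^2$, substitution gives
\begin{equation}\label{EqK}
K(m,\ell;A\tau)=(\gamma\tau+\delta)K(m',\ell';\tau),\qquad
K(m,\ell;N^2\tau)=\tfrac1NK\left(Nm,\tfrac\ell N;\tau\right).
\end{equation}

\begin{proposition}\label{PropSums}
Let $L$ be a positive integer, let $\phi$ be a bounded function on a set $\Lambda\subset\frac1L\Z^2\setminus\{0\}$, and put $P(\tau)=\sum_\Lambda\phi(m,\ell)K(m,\ell;\tau)$. Then $P$ has moderate growth in weight $1$. If $\Lambda A=\Lambda$ and $\phi(m',\ell')=\varepsilon\phi(m,\ell)$ on $\Lambda$ for a constant $\varepsilon\neq0$, then $P|_1A=\varepsilon^{-1}P$.
\end{proposition}
\begin{proof}
The series converges absolutely, and \eqref{EqK} gives $P|_1A=\sum_\Lambda\phi(m,\ell)K(m',\ell';\tau)$ for every $A\in\SL$. This proves the second claim. For $y\ge1$, all denominators in this series have modulus at least $1/L$. Hence
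\[
P|_1A\ll\sum_{(m,\ell)\in\frac1L\Z^2}e^{-\pi m^2y-\pi(mx+\ell)^2/y}\ll\sqrt y.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropFourier}
For real $\xi$ and $m\neq0$,
\[
\int_{-\infty}^\infty K(m,\ell;\tau)e(-\xi\ell)\,d\ell=\left(\sgn(m)+E\left((\xi-m)\sqrt y\right)\right)q^{m\xi}.
\]
\end{proposition}
\begin{proof}
Let $J(\xi)=\int K(m,\ell;\tau)e(-\xi(m\tau+\ell))\,d\ell$, which is $q^{-m\xi}$ times the left side. Differentiation in $\xi$ cancels the denominator of $K$. With $m\tau+\ell=u+imy$, we obtain
\[
J'(\xi)=2e^{-\pi m^2y+2\pi m\xi y}\int_{-\infty}^\infty e^{-\pi u^2/y}e(-\xi u)\,du
=2\sqrt y\,e^{-\pi(\xi-m)^2y}.
\]
Thus $J(\xi)-E((\xi-m)\sqrt y)$ is constant. As $m\xi\to-\infty$, we have $J(\xi)=O(e^{2\pi m\xi y})\to0$ and $E((\xi-m)\sqrt y)\to-\sgn(m)$. So the constant is $\sgn(m)$.
\end{proof}

\section{The generating function as a lattice sum}

In this section $(s,t)$ is any point of $\mathbb{R}^2\setminus\Z^2$.

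\subsection{Rewriting the Lambert series and the error term}

\begin{proposition}\label{PropSeries}
For every $d\geq 1$,
\begin{align}
F_d(s,t;\tau)&=\frac{1}{\theta(\tau)}\sum_{n\in\Z}(-1)^nq^{n^2-s^2}\frac{2zq^{dn}}{1-zq^{dn}},\label{EqF}\\
\RR_d(s,t;\tau)&=\sum_{j\in\Z}\omega^j\left(E\left(2(hj-s)\sqrt y\right)-\sgn\left(j-\tfrac12\right)\right)q^{-(hj-s)^2}.\label{EqR}
\end{align}
\end{proposition}
\begin{proof}
Apply the identity
\[
\frac{1+z}{1-z}\cdot\frac{2(1-z)(1-z^{-1})X}{(1-zX)(1-z^{-1}X)}=\frac{1+zX}{1-zX}+\frac{1+zX^{-1}}{1-zX^{-1}}
\]
to \eqref{EqO} with $X=q^{dn}$. It gives $\frac{1+z}{1-z}\theta\OO_d=\sum_{n\in\Z}(-1)^nq^{n^2}\frac{1+zq^{dn}}{1-zq^{dn}}$, and subtracting the series for $\theta$ yields \eqref{EqF}.

For \eqref{EqR}, put $n=\frac12-j$ in the series for $R$. The argument of $E$ becomes $-2(hj-s)\sqrt y$. The constant factor is $e(\frac w2)(-1)^je(-nw)=\omega^j$, and the exponent of $q$ is
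\[
-\left(s-\tfrac h2\right)^2-h^2n^2-n(2hs-h^2)=-(hj-s)^2.\qedhere
\]
\end{proof}

Since $|E(v)-\sgn(v)|\le e^{-\pi v^2}$, the terms of \eqref{EqR} are bounded by $e^{-2\pi(hj-s)^2y}$ for large $|j|$. The series and its termwise derivatives converge locally uniformly in $s$ and $\tau$.

\begin{corollary}\label{CorS}
If $0<r<c$ and $N=ch$, then
\[
S_d(r,c;2\tau)=F_2\left(\tfrac rc,\tfrac{N+1}2;\tau\right),\qquad
\widetilde S_d(r,c;2\tau)=\widetilde F_2\left(\tfrac rc,\tfrac{N+1}2;\tau\right).
\]
\end{corollary}
\begin{proof}
The series defining $S(hr,N;2\tau)$ is \eqref{EqF} with $d=2$ and $z=(-1)^{N+1}q^{2r/c}$. The term added to form $\widetilde S(hr,N;2\tau)$ is by definition $\RR_2(\frac rc,\sigma+1;\tau)$, where $\sigma\equiv\frac{N+1}2\pmod 1$. By \eqref{EqR}, $\RR_2$ has period $1$ in $t$.
\end{proof}

\subsection{Rewriting the completion}
All of our transformation laws will come from the next formula.

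\begin{proposition}\label{PropLattice}
For every $d\geq1$,
\begin{equation}\label{EqLattice}
\theta(\tau)\widetilde F_d(s,t;\tau)
=\frac1d\sum_{n\in\Z}\ \sum_{\ell\in\frac1d(t+\Z)}(-1)^ne\left((s-n)\ell\right)K(n+s,\ell;\tau).
\end{equation}
\end{proposition}
\begin{proof}
If $t\notin\Z$, both sides are continuous functions of $s\in\mathbb{R}$. We may therefore assume that $s\notin\Z$. Fix $n$ and put $m=n+s\neq0$, so that $K(m,\ell;\tau)$ is a Schwartz function of $\ell$. Poisson summation and Proposition \ref{PropFourier}, at $\xi=n-s+dk$, give
\[
\frac1d\sum_{\ell\in\frac1d(t+\Z)}e\left((s-n)\ell\right)K(m,\ell;\tau)
=\sum_{k\in\Z}e(kt)\left(\sgn(m)+E\left((dk-2s)\sqrt y\right)\right)q^{n^2-s^2+dkm}.
\]
Add and subtract $\sgn(k-\frac12)$ inside the parentheses. Let $X=e(t)q^{dm}=zq^{dn}$, so that $|X|<1$ for $m>0$ and $|X|>1$ for $m<0$. In either case the geometric series gives
\[
\sum_{k\in\Z}\left(\sgn(m)+\sgn\left(k-\tfrac12\right)\right)X^k=\frac{2X}{1-X}.
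\]
The result of the Poisson summation is thus
\[
q^{n^2-s^2}\frac{2zq^{dn}}{1-zq^{dn}}
+\sum_{k\in\Z}e(kt)\left(E\left((dk-2s)\sqrt y\right)-\sgn\left(k-\tfrac12\right)\right)
q^{(n+\frac{dk}2)^2-(\frac{dk}2-s)^2}.
\]
Multiply by $(-1)^n$ and sum over $n$. The first term gives $\theta F_d$ by \eqref{EqF}. The second gives a double series, which converges absolutely by the bound on $E$ above. In it we sum over $n$ first, using
\[
\sum_{n\in\Z}(-1)^nq^{(n+\frac{dk}2)^2}=
\begin{cases}
(-1)^{dk/2}\theta(\tau)&\text{if $dk$ is even},\\
0&\text{if $dk$ is odd},
\end{cases}
\]
where the odd case follows from $n\mapsto-n-dk$. The surviving $k$ are given by $dk=2hj$ with $j\in\Z$. For these, $(-1)^{dk/2}e(kt)=\omega^j$ and $\sgn(k-\frac12)=\sgn(j-\frac12)$. By \eqref{EqR}, the double series is $\theta\RR_d$.
\end{proof}

\section{Modular interpretation of $\OO_d(\zeta_c^aq^{b/c};q)$}

From now on $a,b,c,d,s,t$ are as in Theorem \ref{ThmMain}.

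\begin{proposition}\label{PropMaass}
The function $\tO_d(a,b,c;\tau)$ is a harmonic Maass form of weight $\frac12$ on $\Gamma(2c^2d^2)$, with the multiplier of $1/\theta$. Moreover $\partial_{\bar\tau}\tO_d=\overline g/\sqrt{2y}$, where
\begin{equation}\label{EqShadow}
g(\tau)=-i\sqrt2\sum_{j\in\Z}\omega^{-j}(hj-s)q^{(hj-s)^2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $L=cd$. The points $(n+s,\ell)$ in \eqref{EqLattice} lie in $\frac1L\Z^2\setminus\{0\}$. Translation by $2L\Z^2$ preserves both this set of points and the coefficients $(-1)^ne((s-n)\ell)$. A matrix in $\Gamma(2L^2)$ moves each point by an element of $2L\Z^2$. By Proposition \ref{PropSums}, $\theta\tO_d$ is invariant in weight $1$ under $\Gamma(2L^2)$ and has moderate growth. Dividing by $\theta$, we see that $\tO_d$ has the stated transformation law and moderate growth.

For real $\nu$ we have
\[
\partial_{\bar\tau}\left(E(2\nu\sqrt y)q^{-\nu^2}\right)=\frac{i\nu}{\sqrt y}\,\overline{q^{\nu^2}},
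\]
so \eqref{EqShadow} follows from \eqref{EqR}. The numbers $hj-s$ are distinct elements of $\frac1L\Z$, and $\sum_{k\ge1}ke^{-uk^2}\le\sum_{k\ge1}e^{-uk}\le1/u$ for $u>0$. Hence $yg(\tau)$ is bounded, and Proposition \ref{PropCriterion} applies.
\end{proof}

\section{Dissection terms and their modularity}

In this section $b=0$ and $N=ch$, and we abbreviate $\tO=\tO_d(a,0,c;\tau)$. Since $d\mid2h$, we have $\omega^c=(-1)^N$. Put
\[
T=\sum_{r=1}^{c-1}\omega^{-r}S_d(r,c;2N^2\tau),\qquad
\widetilde T=\sum_{r=1}^{c-1}\omega^{-r}\widetilde S_d(r,c;2N^2\tau).
\]

\begin{proposition}\label{PropDissection}
Identity \eqref{EqDissection} holds. In particular, $\tO-\widetilde T$ is holomorphic on $\HH$.
\end{proposition}
\begin{proof}
In \eqref{EqR} with $s=0$, write $j=ck-r$ with $0\le r<c$. Then
\[
hj=N\left(k-\tfrac rc\right),\qquad\omega^j=\omega^{-r}(-1)^{Nk},\qquad
\sgn\left(j-\tfrac12\right)=\sgn\left(k-\tfrac12\right).
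\]
The terms with a given $r\neq0$ therefore add up to $\omega^{-r}\RR_2(\frac rc,\frac{N+1}2;N^2\tau)$. For $r=0$, the terms with $k\ne0$ cancel in pairs and the term $k=0$ is $1$. By Corollary \ref{CorS}, $\RR_d(0,t;\tau)=1+\widetilde T-T$. Adding $F_d(0,t;\tau)-\widetilde T$ to both sides gives \eqref{EqDissection}.
\end{proof}

Next we write out the two lattice sums. Let $\chi(m,\ell)=(-1)^me(m\ell)$ for $m\in\Z$, and put
\[
\Lambda_1=\Z\times\tfrac1d(t+\Z),\qquad
\Lambda_2=(h\Z\setminus N\Z)\times\tfrac1{2N}\left(\tfrac{N+1}2+\Z\right).
\]

\begin{proposition}\label{PropTwoSums}
With this notation,
\begin{align}
\theta(\tau)\tO&=\frac1d\sum_{\Lambda_1}\overline{\chi(m,\ell)}K(m,\ell;\tau),\label{EqSumO}\\
\theta(N^2\tau)\widetilde T&=\frac1{2N}\sum_{\Lambda_2}\omega^{-m/h}e(m\ell)K(m,\ell;\tau)
=\frac1{2N}\sum_{\Lambda_2}e\left(-\tfrac{2tm}d\right)\chi(m,\ell)K(m,\ell;\tau).\label{EqSumT}
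\end{align}
\end{proposition}
\begin{proof}
Equation \eqref{EqSumO} is \eqref{EqLattice} with $s=0$. By Corollary \ref{CorS}, \eqref{EqLattice}, and the second identity in \eqref{EqK},
\[
\theta(N^2\tau)\widetilde T=\frac1{2N}\sum_{r=1}^{c-1}\sum_{n\in\Z}\ \sum_{k\in\frac{N+1}2+\Z}
\omega^{-r}(-1)^ne\left(\left(\tfrac rc-n\right)\tfrac k2\right)K\left(hr+Nn,\tfrac k{2N};\tau\right).
\]
Here $(m,\ell)=(hr+Nn,\frac k{2N})$ runs once through $\Lambda_2$. Since $(-1)^n=\omega^{-cn}e(nk)$, the coefficient of $K$ is $\omega^{-r-cn}e((\frac rc+n)\frac k2)=\omega^{-m/h}e(m\ell)$. Finally, $\omega^{-m/h}=(-1)^me(-\frac{2tm}{d})$.
\end{proof}

\begin{proposition}\label{PropGroup}
Let $A\in\Gamma_{c,d}$. Then $(\theta\tO)|_1A=\theta\tO$, and $(\theta\widetilde T)|_1A=\varepsilon\,\theta\widetilde T$ for some constant $\varepsilon$.
\end{proposition}
\begin{proof}
Write $\gamma=2N^2\lambda$, where the integer $\lambda$ is even if $N$ is even. The entries $\alpha$ and $\delta$ are odd and congruent to $1$ modulo $c$. Let $(m,\ell)$ lie in $\Lambda_1$ or $\Lambda_2$, and write $\ell=\frac k{2N}$. Then $k\in\Z$, except that $k\in\frac12+\Z$ on $\Lambda_2$ when $N$ is even. In all cases $\gamma\ell=N\lambda k\in N\Z$. Consequently
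\[
(m'-m,\ell'-\ell)=\left((\alpha-1)m+\gamma\ell,\ \beta m+(\delta-1)\ell\right)
\]
lies in $\Z\times\frac1d\Z$ for points of $\Lambda_1$, and in $N\Z\times\frac1{2N}\Z$ for points of $\Lambda_2$. The same holds for $A^{-1}$, so $A$ permutes each of the two sets. On $\Lambda_2$ it preserves $e(-\frac{2tm}d)$, because $\frac{2tN}d=\frac{2ah}d\in\Z$.

From $m'\ell'=m\ell+\alpha\beta m^2+2\beta\gamma m\ell+\gamma\delta\ell^2$ we obtain
\[
\frac{\chi(m',\ell')}{\chi(m,\ell)}=e\left(\tfrac{\gamma\ell}2+\gamma\delta\ell^2\right)
=e\left(\tfrac\lambda2\left(Nk+\delta k^2\right)\right).
\]
If $k\in\Z$ this is $1$, since $Nk+\delta k^2$ is even for odd $N$ and $\lambda$ is even for even $N$. In the exceptional case, $N$ and $\lambda$ are even and $k^2\in\frac14+\Z$, so the ratio is the constant $e(\frac{\lambda\delta}8)$. By Proposition \ref{PropSums}, the operator $|_1A$ fixes \eqref{EqSumO} and multiplies \eqref{EqSumT} by a constant. As $A\in\Gamma_0(2N^2)$, the quotient $\theta(\tau)/\theta(N^2\tau)$ is also multiplied by a constant under $\tau\mapsto A\tau$.
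\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For part (1), Proposition \ref{PropMaass} leaves only the holomorphic part to be found. For real $\nu$, with $\sgn(0)=0$, we have
\[
E(2\nu\sqrt y)=\sgn(\nu)-\frac{\sgn(\nu)}{\sqrt\pi}\,\Gamma\left(\tfrac12,4\pi\nu^2y\right).
\]
By \eqref{EqR}, the holomorphic part of $\tO_d(a,b,c;\tau)$ is therefore
\[
F_d(s,t;\tau)+\sum_{j\in\Z}\left(\sgn(hj-s)-\sgn\left(j-\tfrac12\right)\right)\omega^jq^{-(hj-s)^2}.
\]
Here $\sgn(hj-s)$ is $1$ for $j>n_0$, is $\kappa-1$ for $j=n_0$, and is $-1$ for $j<n_0$. This gives \eqref{EqHolPart}. When $b=0$, that expression reduces to $\frac{1+\zeta_c^a}{1-\zeta_c^a}\OO_d(\zeta_c^a;q)$, and the constant factor is nonzero if $c\nmid2a$.

For part (2), identity \eqref{EqDissection} is Proposition \ref{PropDissection}. The function $W=\theta\tO-\theta\widetilde T$ is thus holomorphic. It has moderate growth in weight $1$ by Propositions \ref{PropSums} and \ref{PropTwoSums}, since $\theta(\tau)/\theta(N^2\tau)$ has moderate growth in weight $0$. For $A\in\Gamma_{c,d}$, Proposition \ref{PropGroup} gives
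\begin{equation}\label{EqLast}
W|_1A-W=(1-\varepsilon)\,\theta\widetilde T,
\end{equation}
and it remains to show that the right side is zero. We use the familiar principle that a nonzero non-holomorphic part determines the multiplier.

If $\omega^2\neq1$, the coefficient $-i\sqrt2h(\omega^{-1}-\omega)$ of $q^{h^2}$ in \eqref{EqShadow} is nonzero. Then $\tO$ is not holomorphic, and so neither is $\theta\widetilde T$. The left side of \eqref{EqLast} is holomorphic, which forces $\varepsilon=1$.

If $\omega^2=1$, the map $(m,\ell)\mapsto(-m,-\ell)$ preserves $\Lambda_2$ and the coefficients $\omega^{-m/h}e(m\ell)$ in \eqref{EqSumT}, while it changes the sign of $K$. Hence $\widetilde T=0$.

In both cases $W|_1A=W$, so $W$ is a modular form of weight $1$ on $\Gamma_{c,d}$ with trivial multiplier.
\end{proof}

\end{document}
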